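\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{Convergent expansions of the general solution\\
of the analogues to the first Painlev\'e equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The equation of order $2n$ in the first Painlev\'e hierarchy is considered
near $z=\infty$. Each of its power expansions has $2n$ exponential additions,
growing as well as decaying. We sum the products of these additions of all
orders. In a full neighbourhood of the power solution, and in sectors of opening
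greater than $\pi$ in the Boutroux variable, the equation is holomorphically
equivalent to an integrable normal form. The transformation is the Borel sum of
its formal series, and there are only finitely many singular directions. Hence
every solution passing near a power expansion is given by a convergent series
with $2n$ arbitrary constants. No condition on resonances or small divisors is
required.
\end{abstract}

\section{Introduction.}

The first Painlev\'e hierarchy \cite{Ku} is built from the differential
polynomials
\begin{equation}\label{lenard}
L^0=-\tfrac12,\qquad
\frac{d}{dz}L^{k+1}=L^k_{zzz}-4wL^k_z-2w_zL^k ,
\end{equation}
where the constants of integration are zero. Its member of order $2n$ is
\begin{equation}\label{main}
L^{n+1}[w]=z .
\end{equation}
The value $n=1$ gives the first Painlev\'e equation $w_{zz}-3w^2=z$, and $n=2$
gives its fourth-order analogue
\begin{equation}\label{four}
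w_{zzzz}-10ww_{zz}-5w_z^2+10w^3=z .
\end{equation}

Bruno and Kudryashov \cite{BK} listed the power expansions of solutions of
\eqref{four}. Near $z=\infty$ there are three of them, with the first term
$(z/10)^{1/3}$. For each one they computed four exponential additions
$Cz^{-1/4}\exp(\mathrm{const}\cdot z^{7/6}+\dots)$, and then additions of two
further levels. These series are formal. They all come from the linearized
equation, so they leave open the form of the solution of \eqref{four} with four
constants, and also its convergence.

Actual solutions with the power asymptotics were constructed for all $n$ by Dai
and Zhang \cite{DZ}. For \eqref{four}, Grava, Kapaev and Klein \cite{GKK} studied
two-parameter families and their Stokes phenomenon. Shimomura \cite{Sh} obtained
asymptotic solutions of \eqref{four} from a three-parameter family for a
degenerate Garnier system. The general theory of Costin \cite{Co} sums series
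that contain only the decaying exponentials. Series with all $2n$ constants were
constructed, for the hierarchy with a large parameter, by Takei \cite{Ta1,Ta2} and
by Aoki, Honda and Umeta \cite{AHU}. They are also used in string theory
\cite{GS,KRS}. In these works they are formal objects. For $n=1$ convergence goes
back to Yoshida \cite{Yo}, and Bittmann \cite{Bi} proved a Borel summable
normalization in a full neighbourhood of the power solution. His theorem is the
closest to ours. We know of no such theorem for any $n\ge2$.

The case $n\ge2$ has new obstacles. The exponents $\pm A_1,\dots,\pm A_n$ of the
additions do not lie on one line, so on every ray some of the exponentials grow.
The directions of the integer combinations of the $A_j$ are dense. For $n\ge3$
these combinations also produce resonances or small divisors. The
many-dimensional theorem of \cite{BS} assumes that the exponents lie in a
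half-plane and that the limiting system is linear. Both assumptions fail here.

Our aim is to prove, for every $n$, that the solutions near a power expansion
$w=w_0(z)+\dots$ are given by the convergent series
\begin{gather}
w=w_0\sum_{k,l\in\Z_{\ge0}^n}F_{kl}(\zeta)\,u^kv^l,\qquad
\zeta=\frac{2n+2}{2n+3}\,z\,w_0^{1/2},\label{series}\\
u_j=a_j\,\zeta^{-1/2-a_jb_j}\,e^{A_j\zeta+\dots},\qquad
v_j=b_j\,\zeta^{-1/2+a_jb_j}\,e^{-A_j\zeta+\dots}.\notag
\end{gather}
Here $a_j,b_j$ are $2n$ arbitrary constants, and the $F_{kl}$ are Borel sums of
power series in $1/\zeta$. The series converges whenever all $|u_j|,|v_j|$ are
less than a number $\varepsilon$ that does not depend on $\zeta$. The complete
statement is the Theorem in Section~9.

The method is to leave the $z$-plane. Equation \eqref{main} belongs to a system of
$n$ commuting flows, and the $n$ phases of the exponentials can be taken as its
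times. In the space of these times one can go to infinity in a direction where
\emph{all} the exponentials oscillate. The constants $a_j,b_j$ are limits along
such paths. The removal of small divisors by commuting flows is an idea from the
autonomous theory \cite{Ve,St}, and normal forms with several times at a regular
singular point appear in \cite{KMT}. For one degree of freedom, integration along
paths to infinity and the passage to summability through exponentially small
differences are used in \cite{Bi}. We take the Lax and Hamiltonian forms of the
hierarchy from Takasaki \cite{Tk}.

\section{The general properties of equation \eqref{main}.}

Write $L^k=-\frac12\,4^kR_k$. The series $\mathcal R=\sum_{k\ge0}R_k\lambda^{-k}$,
with $R_0=1$, is determined by
\begin{equation}\label{res}
\tfrac14\mathcal R_z^2-\tfrac12\mathcal R\mathcal R_{zz}
+(\lambda+w)\mathcal R^2=\lambda ,
\end{equation}
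whose derivative is the recursion \eqref{lenard}. Equation \eqref{main} becomes
$4^nR_{n+1}+z/2=0$. For constant $w$ we have $R_k=\rho_k(-w)^k$, where
$\rho_k=4^{-k}\binom{2k}{k}$. The first term $w_0$ of a power expansion at
infinity is therefore any of the $n+1$ roots of
\begin{equation}\label{w0}
4^n\rho_{n+1}(-w_0)^{n+1}=-z/2 .
\end{equation}

Take $\zeta$ from \eqref{series}, so that $d\zeta=w_0^{1/2}dz$, and put
$d^kw/dz^k=w_0^{1+k/2}W_k$. Then \eqref{main} turns into the system
\begin{equation}\label{bout}
\frac{dW_k}{d\zeta}=W_{k+1}-\frac{k+2}{(2n+3)\zeta}\,W_k,\qquad k=0,\dots,2n-1 .
\end{equation}
Here $W_{2n}$ is a polynomial in $W=(W_0,\dots,W_{2n-1})$, found from
\eqref{main}. The system is the same for all the roots $w_0$. At $\zeta=\infty$ it
has the equilibrium $W^*=(1,0,\dots,0)$.

The polynomial $T(y)=\sum_{k=0}^n\rho_ky^k$ satisfies
\begin{equation}\label{T}
2(1-y)T'-T=-(2n+1)\rho_ny^n .
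\end{equation}
Hence its roots $y_1,\dots,y_n$ are simple. They differ from $0$ and $1$. Choose
square roots and set
\begin{equation}\label{A}
A_j=2\sqrt{1-1/y_j},\qquad A=(A_1,\dots,A_n).
\end{equation}
We shall see that $\pm A_j$ are the exponents of the additions. For $n=2$ they
are the roots of $A^4-10A^2+30=0$, as in \cite{BK}.

By \eqref{T}, the function $\sqrt{1-y}\,T(y)$ is strictly monotone for $y<0$, and
$T>0$ for $y\ge0$. So $T$ has at most one real root. For $n\ge2$ two of the numbers
$A_j^2$ are thus non-real and conjugate, and the $A_j$ do not lie on one line
through the origin.

Call the linear forms $\pm x_j$ and $\pm x_i\pm x_j$ $(i\ne j)$ on $\C^n$ the
\emph{root forms}. They make up the root system $B_n$. Let
$\mathcal X\subset\C^n$ be the set where none of them vanishes. Then
$A\in\mathcal X$. We call $\theta$ a \emph{singular direction} if
$\ell(e^{i\theta}A)$ is real for some root form $\ell$. There are at most $2n^2$
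singular directions modulo $2\pi$. For consecutive singular directions
$\theta_-<\theta_+$ and $0<\delta<(\theta_+-\theta_-)/2$ we consider the sector
\begin{equation}\label{sector}
\mathcal S=\left\{|\zeta|>r_0,\quad
\theta_--\frac\pi2+\delta<\arg\zeta<\theta_++\frac\pi2-\delta\right\}.
\end{equation}
Its opening exceeds $\pi$, and such sectors cover all directions.

\section{The commuting flows and the new times.}

From now on a prime denotes $d/d\lambda$. For a Laurent series at
$\lambda=\infty$, we write $[\,\cdot\,]_+$ for its polynomial part and $\res$ for
the coefficient of $\lambda^{-1}$. Put $t_0=z$ and
\[
\Theta=\frac{2\cdot4^n}{2n+3}\,\lambda^{n+3/2}
+\sum_{k=0}^{n-1}t_k\lambda^{k+1/2}.
\]
Equation \eqref{main} is the case $t_1=\dots=t_{n-1}=0$ of
\begin{equation}\label{string}
4^nR_{n+1}+\sum_{k=0}^{n-1}\left(k+\tfrac12\right)t_kR_k=0 .
\end{equation}
Define
\[
\beta=[\lambda^{-1/2}\Theta'\mathcal R]_+,\quad
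\alpha=-\tfrac12\beta_z,\quad
\gamma=\alpha_z+(\lambda+w)\beta,\quad
V=\begin{pmatrix}\alpha&\beta\\ \gamma&-\alpha\end{pmatrix}.
\]
Let $U_k$ be the matrix formed in the same way from
$B_k=[\lambda^k\mathcal R]_+$ in place of $\beta$.

We use the following standard facts \cite[Sections 3 and 5]{Tk}; the notation
there differs by $u=-w$ and a rescaling. The KdV flows
$\partial w/\partial t_k=-2\,\partial_zR_{k+1}$, $0\le k<n$, are compatible with
\eqref{string}. They define $n$ commuting flows on the space of
$(w,w_z,\dots,\partial_z^{2n-1}w)$, and
\begin{equation}\label{lax}
\partial V/\partial t_k=[U_k,V]+U_k' .
\end{equation}

Equation \eqref{string} says that
$\beta=\lambda^{-1/2}\Theta'\mathcal R+O(\lambda^{-2})$. Together with
\eqref{res} this gives
\begin{equation}\label{h}
h:=\alpha^2+\beta\gamma=\Theta'^2+O(\lambda^{n-1}),\qquad
B_k=[\lambda^{k+1/2}\beta/\Theta']_+ .
\end{equation}
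The $2n$ free coefficients of $\beta$ and $\alpha$ are related to
$w,\dots,\partial_z^{2n-1}w$ by an invertible triangular substitution. Where the
roots $q_j$ of $\beta$ are simple, we can therefore use $q_j$ and
$p_j=\alpha(q_j)$ as coordinates. Note that $w=2\sum q_j$.

We now describe the curves $p^2=h(\lambda)$ that have $n$ double points. For
$s\in\C^n$ put
\begin{gather*}
\lambda_0=-\frac{2}{2n+1}\sum_{j=1}^n s_j^2,\qquad \lambda_j=\lambda_0+s_j^2,\qquad
\sigma=\sqrt{\lambda-\lambda_0},\\
Q=4^n\prod_{j=1}^n(\lambda-\lambda_j),\qquad h^*=\sigma^2Q^2,\qquad
g=\int_{\lambda_0}^{\lambda}\sigma Q\,d\lambda .
\end{gather*}
The choice of $\lambda_0$ removes the term $\lambda^{n+1/2}$ from $g$. Hence the
condition $g=\Theta+O(\lambda^{-1/2})$ defines the times $t=t(s)$. The function
$g$ is an odd polynomial in $\sigma$, divisible by $\sigma^3$, with critical points
$0$ and $\pm s_j$. The new times are
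\begin{equation}
x_j=2\,g\big|_{\sigma=s_j},\qquad j=1,\dots,n .
\end{equation}

Vary $s$ at fixed $\lambda$. Then $dg/\sigma$ is a polynomial in $\lambda$, so
$dg=\sigma\sum_kB_k^*\,dt_k$, where $B_k^*=[\lambda^{k+1/2}/\sigma]_+$ is monic of
degree $k$. Since $g'(\lambda_j)=0$, we get
\begin{equation}\label{dx}
dx_j=2s_j\sum_{k=0}^{n-1}B_k^*(\lambda_j)\,dt_k .
\end{equation}

If $x\in\mathcal X$, then $s_j\ne0$ and $s_i\ne\pm s_j$, so the points
$\lambda_0,\dots,\lambda_n$ are distinct. The matrix in \eqref{dx} is then
invertible. Moreover, $dt=0$ implies $dg=0$, hence $dh^*=0$ and $ds=0$. Thus both
$t$ and $x$ are local coordinates at such points $s$.

The map $s\mapsto x$ is polynomial and homogeneous of degree $2n+3$. If $x=0$,
then all critical values of $g$ vanish, so $g$ has a single root and $s=0$. The map
is therefore proper, and it is \emph{a finite unramified covering over
$\mathcal X$}. It is a version of the Lyashko--Looijenga map \cite{Lo}.

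To recover equation \eqref{main}, take
\begin{equation}\label{line}
\lambda_0=-w_0,\qquad Q=4^n\lambda^nT(\lambda_0/\lambda),\qquad
s_j=\tfrac12A_jw_0^{1/2}.
\end{equation}
Then $\sigma Q=4^n\lambda^{n+1/2}+\frac12z\lambda^{-1/2}+O(\lambda^{-3/2})$ by
\eqref{w0}, so $t=(z,0,\dots,0)$. Formula \eqref{dx} gives $dx_j=A_j\,d\zeta$. By
homogeneity, \emph{equation \eqref{main} is the restriction of the flows to the line
$x=A\zeta$}. On this line the point $W=W^*$ is the point $q_j=\lambda_j$, $p_j=0$.

Finally we write the flows in Hamiltonian form. By \eqref{h}, $E=h-h^*$ is a
polynomial of degree less than $n$. It is determined by
$E(q_j)=p_j^2-h^*(q_j)$. The flows are
\begin{gather}
\frac{\partial q_j}{\partial t_k}=\frac{\partial(H_k+\Delta_k)}{\partial p_j},\qquad
\frac{\partial p_j}{\partial t_k}=-\frac{\partial(H_k+\Delta_k)}{\partial q_j},
\label{ham}\\
H_k=\res\frac{\lambda^{k+1/2}E}{\Theta'},\qquad
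\Delta_k=-\sum_j\frac{p_jB_k'(q_j)}{\beta'(q_j)} .\notag
\end{gather}
This form is due to Takasaki \cite{Tk}, and we verify it in the Appendix. Since
$E/Q=O(\lambda^{-1})$ and $[\lambda^{k+1/2}Q/\Theta']_+=B_k^*$, we have
$H_k=\res(B_k^*E/Q)$. Summing the residues at the points $\lambda_j$ and using
\eqref{dx}, we obtain
\begin{equation}\label{J}
\sum_kH_k\,dt_k=\sum_jJ_j\,dx_j,\qquad
J_j=\frac{E(\lambda_j)}{2\kappa_j},\qquad \kappa_j=s_jQ'(\lambda_j).
\end{equation}

Give $s_j$, $q_j$, $p_j$ the weights $1$, $2$, $2n+1$, and let the \emph{degree} of
a homogeneous function be its weight divided by $2n+3$. Then $x_j$, $J_j$ and
$p_j\,dq_j$ have degree $1$. The coefficients of $\sum\Delta_kdt_k$ in the basis
$dx_j$ have degree $0$.

\section{The normal form of the leading Hamiltonians.}

We look for canonical coordinates in which the $J_j$ depend only on $x$ and the
actions. For fixed $x$ they exist by Vey's theorem \cite{Ve}. We also need their
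dependence on $x$, so we construct them from the classical transformation for two
turning points \cite{Ol}.

Near $\lambda=\lambda_j$ consider the equation
\begin{equation}\label{weber}
\left(\tfrac14Y_j^2+\nu_j\right)Y_j'^2=h^*+E
\end{equation}
for a holomorphic function $Y_j(\lambda)$ and a number $\nu_j$. For $E=0$ it has
the solution $\nu_j=0$,
\[
Y^0=2(g-x_j/2)^{1/2}=\sqrt{2\kappa_j}\,(\lambda-\lambda_j)+\dots .
\]
The linearization of the left-hand side of \eqref{weber} at this solution is
\[
(y,\nu)\mapsto\tfrac12\,Y^0\,(Y^0)'\,(Y^0y)'+\nu\,(Y^0)'^{\,2}.
\]
Work in a small disc about $\lambda_j$, with $y'$ and the image bounded. This
operator is then invertible: the value of the image at $\lambda_j$ determines
$\nu$, and integration from $\lambda_j$ determines $Y^0y$. By the implicit function
theorem, $Y_j$ and $\nu_j$ are holomorphic in $x$ and in small $E$. They are locally
unique. Hence they continue along the covering of $\mathcal X$, together with
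$\sqrt{2\kappa_j}$, and they are homogeneous of degrees $1/2$ and $1$.

Integrate the square root of \eqref{weber} around $\lambda_j$. This gives
\begin{equation}\label{nu}
\nu_j=\frac1{2\pi i}\oint\sqrt{h^*+E}\,d\lambda
=J_j+\operatorname*{Res}_{\lambda_j}\varpi+O(E^3),\qquad
\varpi=-\frac{E^2\,d\lambda}{8\sigma^3Q^3}.
\end{equation}
So $\nu=(\nu_1,\dots,\nu_n)$ can replace $E$ as the parameter, and
$J_j=J_j(x,\nu)=\nu_j+O(\nu^2)$.

The differential $g\varpi$ is rational in $\lambda$. Its only poles are
$\lambda_1,\dots,\lambda_n$. Near $\lambda_j$ we have
$g=x_j/2+\kappa_j(\lambda-\lambda_j)^2/2+\dots$, so the residue there is
$\frac12x_j\operatorname{Res}_{\lambda_j}\varpi-\frac14J_j^2$. The sum of the
residues is zero, and \eqref{nu} yields
\begin{equation}\label{twist}
\sum_jx_jJ_j=\sum_jx_j\nu_j-\frac12\sum_j\nu_j^2+O(\nu^3).
\end{equation}

For a point $(q,p)$ near $(\lambda_1,\dots,\lambda_n,0,\dots,0)$ put
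$\chi_j=Y_j(q_j;x,\nu)$ and $\pi_j=p_j/Y_j'(q_j;x,\nu)$. Then
$\pi_j^2-\chi_j^2/4=\nu_j$ by \eqref{weber}, and
\begin{gather*}
\sum_jp_j\,dq_j=\sum_j\pi_j\,d\chi_j-\sum_k\mathcal B_k\,d\nu_k
-\sum_k\mathcal C_k\,dx_k,\\
\mathcal B_k=\sum_j\pi_j\frac{\partial Y_j}{\partial\nu_k}(q_j),\qquad
\mathcal C_k=\sum_j\pi_j\frac{\partial Y_j}{\partial x_k}(q_j).
\end{gather*}
Define
\begin{equation}\label{xi}
\xi_j=(\pi_j+\chi_j/2)\,e^{\mathcal B_j},\qquad
\eta_j=(\pi_j-\chi_j/2)\,e^{-\mathcal B_j}.
\end{equation}
These are local coordinates, because their linear parts are
\begin{equation}\label{lin}
\frac{p_j}{\sqrt{2\kappa_j}}\pm\frac{\sqrt{2\kappa_j}}2\,(q_j-\lambda_j).
\end{equation}
They satisfy $\xi_j\eta_j=\nu_j$. Up to an exact form,
$\sum p_j\,dq_j=\sum\eta_j\,d\xi_j-\sum\mathcal C_k\,dx_k$. So the change is
canonical, and it adds $\mathcal C_k$ to the Hamiltonian of the time $x_k$.

The reflection $p\mapsto-p$ preserves $E$ and acts as
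$(\xi,\eta)\mapsto(-\eta,-\xi)$. It changes the signs of $\Delta_k$ and
$\mathcal C_k$. We have proved the following.

\begin{prop}\label{p1}
The coordinates \eqref{xi} have degree $1/2$ and are canonical,
$\{\xi_j,\eta_j\}=1$. In them the flows are the commuting vector fields
\[
D_k=\frac{\partial}{\partial x_k}+\{\,\cdot\,,K_k\},\qquad
K_k=J_k(x,\nu)+P_k(x,\xi,\eta),\qquad k=1,\dots,n .
\]
Here $J_k=\nu_k+O(\nu^2)$ has degree $1$. The function $P_k$ has degree $0$ and is
odd under $(\xi,\eta)\mapsto(-\eta,-\xi)$.
\end{prop}

Write $r=|x|$ and $M_{kj}=\partial J_k/\partial\nu_j$. Let $X$ be an open set with
compact closure in a simply connected open cone in $\mathcal X$. Fix the branches
of $s$ and $\sqrt{2\kappa_j}$ on this cone, and put
\[
\cD(X,\varepsilon,r_0)=\{x\in\R_{>0}X,\ \ r>r_0,\ \
|\xi_j|,|\eta_j|<\varepsilon r^{1/2}\}.
\]
By homogeneity and compactness, all the functions above are holomorphic in such a
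domain when $\varepsilon$ is small, and there $M=\mathrm{Id}+O(\varepsilon^2)$. We
always take $\varepsilon$ so small that $\|M-\mathrm{Id}\|\le1/2$. A function of
degree $d$ is $O(r^d)$ in this domain.

\section{The normalization up to any finite order.}

We remove the terms $P_k$ one degree at a time. Terms of a Hamiltonian that depend
only on $x$ do not affect the flows and will be dropped.

Put $\cT_j=\xi_j\partial_{\xi_j}-\eta_j\partial_{\eta_j}$. Every function is the
sum of its \emph{harmonics} $f_m$, $m\in\Z^n$, for which $\cT_jf_m=m_jf_m$. These
are the Fourier coefficients for the rotations
$(\xi_j,\eta_j)\mapsto(e^{i\vartheta_j}\xi_j,e^{-i\vartheta_j}\eta_j)$. The mean
$\langle f\rangle=f_0$ depends only on $x$ and $\nu$, and
\[
\{f,J_k\}=\sum_jM_{kj}\cT_jf .
\]
Both $\partial_k=\partial/\partial x_k$ and the Poisson bracket lower the degree by
one. Since the $D_k$ commute,
\begin{equation}\label{flat}
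\partial_kK_l-\partial_lK_k+\{K_l,K_k\}\quad\text{depends only on }x .
\end{equation}
Take the mean of the part of degree $0$ in \eqref{flat}. Since $J_k$ vanishes at
$\nu=0$, we obtain
\begin{equation}\label{closed}
\partial_kJ_l=\partial_lJ_k .
\end{equation}

Suppose now that $K_k=J_k+P_k+\dots$, where $P_k$ has degree $-d\le0$ and the dots
stand for terms of lower integer degrees. We remove $P_k$ in two steps.

\textit{Step} 1. By \eqref{closed}, the part of degree $-d$ in \eqref{flat} is
$\{P_l,J_k\}-\{P_k,J_l\}$. It depends only on $x$ and has zero mean, so it
vanishes. For $\widetilde P_j=\sum_k(M^{-1})_{jk}P_k$ this means
$\cT_i\widetilde P_j=\cT_j\widetilde P_i$. We can therefore define
\begin{equation}\label{G}
G_0=0,\qquad G_m=(\widetilde P_j)_m/m_j\quad\text{for any $j$ with } m_j\ne0 .
\end{equation}
The divisors are nonzero integers. Hence $G=\sum G_m$ converges in the same
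polydiscs as the $\widetilde P_j$. It has degree $-d$, and
$\{G,J_k\}=P_k-\langle P_k\rangle$.

Apply the time-one map of the Hamiltonian $-G$, with $x$ as a parameter. It
replaces $K_k$ by $K_k-\partial_kG-\{G,K_k\}+\dots$, where each further term has
one more bracket with $G$. So $P_k$ is replaced by $\langle P_k\rangle$, and all
the other new terms have degree at most $-d-1$. The coordinates change by
$O(r^{-d-1/2})$.

\textit{Step} 2. If $d=0$, then $\langle P_k\rangle=0$ by the oddness in
Proposition~\ref{p1}, and nothing remains to be done.

Let $d\ge1$. After Step~1 we have $P_k=P_k(x,\nu)$, and we may assume
$P_k(x,0)=0$. The mean of the part of degree $-d-1$ in \eqref{flat} gives
$\partial_kP_l=\partial_lP_k$. Also $P_k(\tau x,\nu)=O(\tau^{-d-1})$ as
$\tau\to\infty$. Hence the function
\begin{equation}\label{prim}
G(x,\nu)=-\int_1^\infty\sum_kx_kP_k(\tau x,\nu)\,d\tau
\end{equation}
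is holomorphic, has degree $1-d$, and satisfies $\partial_kG=P_k$. The canonical
change
\[
\xi_j\mapsto\xi_je^{-\partial G/\partial\nu_j},\qquad
\eta_j\mapsto\eta_je^{\partial G/\partial\nu_j}
\]
preserves $\nu$ and removes $P_k$. The remaining terms still have degree at most
$-d-1$. The coordinates change by $O(r^{1/2-d})$.

All the functions $G$ are holomorphic in one conic domain, and each change is
$O(1/r)$ relative to the size of that domain. Performing the steps for
$d=0,\dots,N-1$, we arrive at the next statement.

\begin{prop}\label{p2}
There is $\varepsilon_0>0$, depending only on $X$, with the following property. For
every $N\ge1$ there are canonical coordinates $(\xi^N,\eta^N)$ in a domain
$\cD(X,\varepsilon_0,r_N)$ in which
\[
K_k=J_k(x,\nu^N)+O(r^{-N}),\qquad \nu_j^N=\xi_j^N\eta_j^N .
\]
They are convergent sums of homogeneous terms of degrees $\frac12,-\frac12,\dots$,
beginning with $(\xi,\eta)$. Passing from $N$ to $N+1$ changes them by
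$O(r^{1/2-N})$.
\end{prop}

The construction involves no choices, so it commutes with analytic continuation
in~$x$.

\section{The first integrals in a cone.}

We now look for coordinates that satisfy exactly the \emph{normal system}
\begin{equation}\label{normal}
D_k\xi_j=M_{kj}(x,\nu)\,\xi_j,\qquad D_k\eta_j=-M_{kj}(x,\nu)\,\eta_j .
\end{equation}

First we choose the cone. Fix consecutive singular directions $\theta_\pm$ and a
number $\theta_0$ between them. Call a root form $\ell$ positive if
$\im\ell(e^{i\theta_0}A)>0$, and put
\[
\omega=i\im(e^{i\theta_0}A),\qquad
\mathcal U=\{x:\ \ell(x)\notin-i[0,\infty)\text{ for all positive }\ell\}.
\]
All components of $\omega$ are purely imaginary, and $\ell(\omega)\in i(0,\infty)$
for positive $\ell$. So $\mathcal U$ is an open cone in $\mathcal X$, star-shaped
with respect to $\omega$. In particular it is simply connected.

For positive $\ell$ and $\theta_-<\theta<\theta_+$ we have
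$0<\arg\ell(e^{i\theta}A)<\pi$. Hence
\begin{equation}\label{arc}
e^{i\theta}A\in\mathcal U\quad\text{for}\quad
\theta_--\pi/2<\theta<\theta_++\pi/2 .
\end{equation}
On $\mathcal U$ we take the branch of $s(x)$ that agrees with \eqref{line} on this
arc.

Next we introduce the phases. By \eqref{closed}, the form $\sum_kM_{kj}\,dx_k$ is
closed for fixed $\nu$. Split it according to powers of $\nu$. The constant part is
$dx_j$. The linear part has coefficients of degree $-1$ in $x$, so their primitives
are $O(\log r)$. The rest has a primitive of degree $1$, given by the integral
\eqref{prim}. We obtain holomorphic functions $\phi_j(x,\nu)$ with
\begin{equation}\label{phi}
\partial_k\phi_j=M_{kj},\qquad \partial\phi_j/\partial\nu_i=O(\log r).
\end{equation}

Let $X$ have compact closure in $\mathcal U$. Choose an open ball $\mathcal O$
about $\omega$ so small that the union $X'$ of all segments joining $X$ to
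$\mathcal O$ has compact closure in $\mathcal U$. There is then $c_0>0$ such that
\begin{equation}\label{escape}
x+\tau\omega'\in\R_{>0}X',\qquad |x+\tau\omega'|\ge c_0(|x|+\tau)
\end{equation}
for all $x\in\R_{>0}X$, $\omega'\in\mathcal O$ and $\tau\ge0$.

Fix $N\ge5$. In the rest of this section $\xi,\eta,\nu$ stand for
$\xi^N,\eta^N,\nu^N$ over the cone of $X'$. Put
\[
a_j=\xi_je^{-\phi_j(x,\nu)},\qquad b_j=\eta_je^{\phi_j(x,\nu)} .
\]
By Proposition~\ref{p2} and the Cauchy estimates, \eqref{normal} holds with an
error $O(r^{-N-1/2})$. Hence $D_k\nu_j=O(r^{-N})$, and \eqref{phi} gives
\begin{equation}\label{est}
\begin{gathered}
\widetilde M_{kj}:=D_k\phi_j=M_{kj}+O(r^{-N}\log r),\\
e^{\phi_j}D_ka_j=O(r^{1-N}),\qquad e^{-\phi_j}D_kb_j=O(r^{1-N}).
\end{gathered}
\end{equation}

Define the holomorphic vector fields
\[
Z_k=\sum_l(\widetilde M^{-1})_{kl}D_l,\qquad Z=\sum_k\omega_kZ_k .
\]
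We have $Z_k\phi_j=\delta_{kj}$. The commutator $[Z_k,Z_l]$ is a combination of the
$D_i$ that annihilates every $\phi_j$. So it is zero, and the $Z_k$ commute.

Choose $\varepsilon_1<\varepsilon_0(X')$, independent of $N$, so small that
$Zx\in\mathcal O$ in $\cD(X',\varepsilon_1,r_1)$ for large $r_1$. This is possible
because $M=\mathrm{Id}+O(\varepsilon_1^2)$. Put
$\varepsilon=\varepsilon_1\sqrt{c_0}/2$.

Follow the flow $e^{\tau Z}$, for real $\tau\ge0$, from a point of
$\cD(X,\varepsilon,r_0)$ with $|x|=r$ and $r_0$ large. As long as the trajectory
stays in $\cD(X',\varepsilon_1,r_1)$, the following holds.
\begin{itemize}
\item We have $x(\tau)=x+\tau\omega'$ with $\omega'\in\mathcal O$, because
$\mathcal O$ is convex. So \eqref{escape} applies.
\item The quantity $|e^{\phi_j}|$ is constant, because $Z\phi_j=\omega_j$ is purely
imaginary.
\item By \eqref{est}, the derivatives of $a_j$ and $b_j$ with respect to $\tau$ are
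\[
|e^{-\phi_j}|\,O((r+\tau)^{1-N})\quad\text{and}\quad
|e^{\phi_j}|\,O((r+\tau)^{1-N}).
\]
\end{itemize}
Consequently $|\xi_j|$ and $|\eta_j|$ never exceed
$\varepsilon r^{1/2}+O(r^{2-N})$. This is less than
$\frac34\varepsilon_1|x(\tau)|^{1/2}$. Thus the trajectory never leaves the domain.
The limits
\[
\tilde a_j=\lim_{\tau\to\infty}a_j\circ e^{\tau Z},\qquad
\tilde b_j=\lim_{\tau\to\infty}b_j\circ e^{\tau Z}
\]
exist locally uniformly, so they are holomorphic. Moreover
\begin{equation}\label{lim}
e^{\phi_j}(\tilde a_j-a_j)=O(r^{2-N}),\qquad
e^{-\phi_j}(\tilde b_j-b_j)=O(r^{2-N}).
\end{equation}

Since $Z_k$ commutes with $Z$, we have
$Z_k(a_j\circ e^{\tau Z})=(Z_ka_j)\circ e^{\tau Z}$. By \eqref{est} this tends to
zero. The same holds for $b_j$. So \emph{$\tilde a_j$ and $\tilde b_j$ are first
integrals of all the flows}. Put
\[
\tilde\nu_j=\tilde a_j\tilde b_j,\qquad
\tilde\xi_j=\tilde a_je^{\phi_j(x,\tilde\nu)},\qquad
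\tilde\eta_j=\tilde b_je^{-\phi_j(x,\tilde\nu)} .
\]
These functions satisfy \eqref{normal}. From \eqref{lim} we get
$\tilde\nu-\nu=O(r^{5/2-N})$. Then \eqref{phi} gives
$\phi(x,\tilde\nu)-\phi(x,\nu)=O(r^{5/2-N}\log r)$. This proves the next statement.

\begin{prop}\label{p3}
Let $X$ have compact closure in $\mathcal U$. There is $\varepsilon>0$ such that,
for every $N\ge5$ and large enough $r_0$, the domain $\cD(X,\varepsilon,r_0)$
carries holomorphic coordinates
\[
(\tilde\xi,\tilde\eta)=(\xi^N,\eta^N)+O(r^{4-N})
\]
that satisfy the normal system \eqref{normal}.
\end{prop}

\section{The difference between two normalizations.}

Let $X_2\subset\mathcal X$ be a small ball, and let $X_1$ be a smaller concentric
ball. Suppose that two systems of coordinates $(\xi,\eta)$ and
$(\hat\xi,\hat\eta)$ satisfy \eqref{normal} in $\cD(X_2,\varepsilon,r_0)$ and differ
by $O(r^{-1})$. We estimate their difference over $X_1$. We use $(x,\xi,\eta)$ as
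the variables, so that $D_k=\partial_k+\sum_jM_{kj}\cT_j$.

Consider first a holomorphic function $f=O(r)$ that tends to zero as $r\to\infty$
for each fixed $(\xi,\eta)$. Suppose that, for some $m^0\in\Z^n$,
\begin{equation}\label{eig}
D_kf=\sum_jM_{kj}m^0_j\,f .
\end{equation}
Its harmonics are $O(r)$ uniformly in $m$, and they satisfy
\[
\partial_kf_m=-\sum_jM_{kj}\mu_j\,f_m,\qquad \mu=m-m^0 .
\]

If $\mu=0$, then $f_m$ does not depend on $x$ and tends to zero. So it vanishes.

If $\mu\ne0$, keep $(\xi,\eta)$ fixed and move $x$ along the segment
$x-\tau\mu/|\mu|$, $0\le\tau\le\delta_1r$. For a small $\delta_1>0$ and an initial
point in $\cD(X_1,\varepsilon/4,2r_0)$, the segment stays in the original domain.
Since $\mu$ is real and $\|M-\mathrm{Id}\|\le1/2$, along the segment
\[
\frac{d}{d\tau}|f_m|=\frac{\re(\mu^{\mathsf T}M\mu)}{|\mu|}\,|f_m|
\ge\frac{|\mu|}2\,|f_m| .
\]
At the initial point, therefore, $|f_m|\le Cr\,e^{-\delta_1|\mu|r/2}$. Summation
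over $\mu$ shows that $f$ is exponentially small.

Apply this first to $f=\hat\nu_j-\nu_j=O(r^{-1/2})$, with $m^0=0$. Then apply it to
\[
f=\hat\xi_j\,e^{\phi_j(x,\nu)-\phi_j(x,\hat\nu)}-\xi_j ,
\]
which satisfies \eqref{eig} with $m^0$ equal to the $j$-th unit vector. By
\eqref{phi} the exponent here is $O(r^{-1/2}\log r)$, so the other two assumptions
on $f$ hold as well. Over $X_1$ the exponent is exponentially small by the first
application. The functions $\hat\eta_j$ are treated in the same way. We obtain the
following.

\begin{prop}\label{p4}
Under the assumptions above, the two systems of coordinates differ by $O(e^{-cr})$
in $\cD(X_1,\varepsilon/4,2r_0)$, for some $c>0$.
\end{prop}

\section{Expansions of the general solution.}

We return to the line $x=A\zeta$. Put $u=\zeta^{-1/2}\xi$ and $v=\zeta^{-1/2}\eta$.
Products such as $uv$ and $ab$ are taken componentwise. By homogeneity,
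\[
\sum_kA_kJ_k(A\zeta,\nu)=\zeta\,\mathcal E(\nu/\zeta)
\]
for a function $\mathcal E$ holomorphic near $0\in\C^n$. It is found by inverting
the periods \eqref{nu}. By \eqref{twist},
\begin{equation}\label{E}
\mathcal E(I)=\sum_jA_jI_j-\frac12\sum_jI_j^2+O(I^3).
\end{equation}
Write $\Omega_j=\partial\mathcal E/\partial I_j$. On the line the normal system
\eqref{normal} becomes
\begin{equation}\label{model}
\frac{du_j}{d\zeta}=\Big(\Omega_j(uv)-\frac1{2\zeta}\Big)u_j,\qquad
\frac{dv_j}{d\zeta}=\Big(-\Omega_j(uv)-\frac1{2\zeta}\Big)v_j .
\end{equation}
Let $\Omega_{j,d}$ be the homogeneous part of $\Omega_j$ of degree $d$ in $I$. The
general solution of \eqref{model} is
\begin{equation}\label{uv}
\begin{gathered}
u_j=a_j\,\zeta^{-1/2}e^{\varphi_j},\qquad v_j=b_j\,\zeta^{-1/2}e^{-\varphi_j},\\
\varphi_j=A_j\zeta-a_jb_j\log\zeta
-\sum_{d\ge2}\frac{\Omega_{j,d}(ab)}{(d-1)\,\zeta^{d-1}} ,
\end{gathered}
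\end{equation}
where now $a_j,b_j$ are arbitrary constants.

\textit{The leading transformation.} By homogeneity, the coordinates \eqref{xi} on
the line are given by a map $W=\Phi_0(u,v)$ that does not depend on $\zeta$. It is
biholomorphic near the origin, and $\Phi_0(0)=W^*$. From \eqref{T}, \eqref{w0} and
\eqref{line} we find
\[
2\kappa_j=-\frac{(n+1)z}{\lambda_js_j}
=\frac{4(2n+3)\,\zeta}{w_0^2A_j(4-A_j^2)} .
\]
Together with \eqref{lin} and $w=2\sum q_j$, this shows that the first component
of $\Phi_0$ is
\begin{equation}\label{first}
1+\sum_jc_j(u_j-v_j)+\dots,\qquad c_j^2=\frac{A_j(4-A_j^2)}{2n+3}.
\end{equation}

\textit{Existence.} Take a sector \eqref{sector}. By \eqref{arc}, the closed arc of
its directions has a neighbourhood $X$ with compact closure in $\mathcal U$.
Restrict the coordinates of Proposition~\ref{p3}, with $N=5$, to the line and
invert them. We get a holomorphic map
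\begin{equation}\label{Phi}
W=\Phi(\zeta,u,v)=\Phi_0(u,v)+O(1/\zeta),\qquad
\zeta\in\mathcal S,\quad |u_j|,|v_j|<\varepsilon .
\end{equation}
It is injective for each $\zeta$, and it carries the solutions of \eqref{model} to
solutions of \eqref{bout}. For large $r_0$ its image contains a ball
$|W-W^*|<\varepsilon'$ that does not depend on $\zeta$.

\textit{The asymptotic series.} By Proposition~\ref{p4}, the normalizations obtained
with $N=5$ and with any larger $N$ differ by exponentially small terms. This holds
in a polydisc whose radius does not depend on $N$. On the line, the coordinates
$\zeta^{-1/2}(\xi^N,\eta^N)$ of Proposition~\ref{p2} are holomorphic in $W$ and
$1/\zeta$. Hence $\Phi$ has a uniform asymptotic expansion
\begin{equation}\label{formal}
\widehat\Phi=\sum_{k\ge0}\Phi_k(u,v)\,\zeta^{-k},
\end{equation}
which is the same for all the sectors.

\textit{Summability.} Put $\zeta=\varsigma^{4n+6}$. Then $s_j$, $\sqrt{2\kappa_j}$
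and $\zeta^{1/2}$ are single-valued functions of $\varsigma$. Finitely many sectors
\eqref{sector}, with $\delta/2$ in place of $\delta$, cover a punctured
neighbourhood of $\varsigma=\infty$.

Over a neighbourhood of any common direction of two such sectors, both
normalizations equal $(\xi^5,\eta^5)+O(r^{-1})$. Proposition~\ref{p4} therefore
applies. After one reduction of $\varepsilon$, the corresponding maps $\Phi$ differ
by $O(\exp(-c|\varsigma|^{4n+6}))$ on the overlaps.

We use the Ramis--Sibuya theorem in the following form \cite[Chapter 7]{Ba}. Let
bounded holomorphic functions with values in a Banach space be given on finitely
many sectors that cover a punctured neighbourhood of $\varsigma=\infty$. If their
differences on the overlaps are $O(\exp(-c|\varsigma|^k))$, then on closed
subsectors they have a common asymptotic expansion of Gevrey order $1/k$.

Take the space of bounded holomorphic maps on the polydisc, and $k=4n+6$. The
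expansion must be \eqref{formal}. So, uniformly in $\mathcal S$ and in the polydisc,
\begin{equation}\label{gevrey}
\Big|\Phi-\sum_{k<N}\Phi_k\zeta^{-k}\Big|\le C^{N+1}N!\,|\zeta|^{-N},
\qquad N\ge0 .
\end{equation}
The opening of $\mathcal S$ exceeds $\pi$, so \eqref{gevrey} means that $\Phi$ is
the Borel sum of $\widehat\Phi$.

\textit{Uniqueness.} Let a second holomorphic map of the form \eqref{Phi} carry
\eqref{model} to \eqref{bout}. Composing it with $\Phi^{-1}$ gives functions
$\hat\xi,\hat\eta$ of $(\zeta,\xi,\eta)$ that satisfy the normal system on the line.
They differ from $\xi,\eta$ by $O(\zeta^{-1/2})$.

The function $f=\hat\nu_j-\nu_j$ is a first integral. It tends to zero as
$\zeta\to\infty$ in $\mathcal S$, for each fixed $(\xi,\eta)\in\C^{2n}$. By
\eqref{uv}, its harmonics have the form
\[
f_m=C_m(\xi,\eta)\,e^{-(m\cdot A)\zeta}\,\zeta^{\,m\cdot\nu}\,(1+o(1))
\]
with entire functions $C_m$.

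If $m\cdot A\ne0$, the exponential grows along some ray in $\mathcal S$, so $C_m=0$.
If $m\cdot A=0$, then $C_m$ vanishes wherever $\re(m\cdot\nu)\ge0$. This set has
interior points, so again $C_m=0$. Thus $\hat\nu=\nu$. The same argument, with $m$
shifted by a unit vector, now gives $\hat\xi=\xi$ and $\hat\eta=\eta$. In particular
$\Phi$ is determined by $\Phi_0$ and by equation \eqref{main} alone.

\textit{The series.} Expand the first component of $\Phi$ in powers of $u$ and $v$,
and substitute \eqref{uv}. This gives \eqref{series}. The Cauchy inequalities give
$|F_{kl}(\zeta)|\le C\varepsilon^{-|k|-|l|}$, and by \eqref{gevrey} every $F_{kl}$
is a Borel sum.

\section{Summary of the results and discussion.}

We collect what has been proved.

\begin{thm}
Let $n\ge1$, and let $\mathcal S$ be any sector \eqref{sector} with $r_0$ large
enough. There are $\varepsilon,\varepsilon'>0$ such that the following statements
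hold for equation \eqref{main}, written in the form \eqref{bout}.
\begin{enumerate}
\item In the domain $\zeta\in\mathcal S$, $|u_j|,|v_j|<\varepsilon$ there is exactly
one holomorphic transformation $W=\Phi(\zeta,u,v)=\Phi_0(u,v)+O(1/\zeta)$ that
carries the integrable system \eqref{model} to \eqref{bout}.

\item This transformation is the Borel sum of the series \eqref{formal}, uniformly in
$u$ and $v$. The series does not depend on the sector. It is summable in every
direction except possibly those in which one of the numbers $A_j\zeta$,
$(A_i\pm A_j)\zeta$ with $i\ne j$ is real.

\item For any $2n$ constants $a_j,b_j$, the series \eqref{series}, with $u,v$ given
by \eqref{uv}, converges absolutely at all points of $\mathcal S$ where
$|u_j|,|v_j|<\varepsilon$. On each connected component of this set its sum is a
holomorphic solution of \eqref{main}. Its first terms are given by \eqref{first}.

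\item Let a solution satisfy $|W-W^*|<\varepsilon'$ at one point of $\mathcal S$.
Then it is given by this series with uniquely determined constants. The
representation persists along any path in $\mathcal S$ on which the inequality
holds.
\end{enumerate}
\end{thm}

For the fourth-order equation \eqref{four} we have
\[
w_0=(z/10)^{1/3},\qquad \zeta=\tfrac67\,zw_0^{1/2},\qquad A_{1,2}^2=5\pm i\sqrt5 .
\]
There are eight singular directions, namely the multiples of $\pi/2$ and
$\pm\frac12\arctan(1/\sqrt5)$ modulo $\pi$. The term $w_0F_{00}$ is the Borel sum of
the power expansion of \cite{BK}. The four terms linear in $a$ and $b$ solve the
linearized equation and contain the factor
$w_0\zeta^{-1/2}=\mathrm{const}\cdot z^{-1/4}$. They are the sums of the four
exponential additions of \cite{BK}. All the remaining terms are the nonlinear
additions needed for the solution with four constants. For $n=1$, items 1 and 2 are
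contained in Bittmann's theorem \cite{Bi}.

The Theorem also gives all the solutions with $W\to W^*$ along a ray
$\arg\zeta=\theta$. By \eqref{uv}, they are exactly those whose constants satisfy,
for each $j$,
\[
\begin{array}{ll}
a_j=0&\text{if }\re(A_je^{i\theta})>0,\\[2pt]
b_j=0&\text{if }\re(A_je^{i\theta})<0,\\[2pt]
|\re(a_jb_j)|<1/2&\text{if }\re(A_je^{i\theta})=0 .
\end{array}
\]
These families have $n$ parameters, and one more for each oscillating pair. They
include the truncated solutions.

The main new case is that of $n\ge2$ with all $a_jb_j\ne0$. Then the set where
$|u_j|,|v_j|<\varepsilon$ is bounded, because the $A_j$ do not lie on one line. It
can nevertheless be arbitrarily large. Let the polygon
\[
\Pi=\{\zeta:\ |\re(A_j\zeta)-e_j|\le d_j,\ j=1,\dots,n\},\qquad d_j>0,
\]
lie inside the angle of $\mathcal S$. Take $a_j=e^{-\tau(e_j+d_j)}$ and
$b_j=e^{\tau(e_j-d_j)}$. As $\tau\to\infty$, formula \eqref{uv} gives
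$u_j,v_j=O(\tau^{-1/2})$ in $\tau\Pi$. So the series converges in the whole polygon
$\tau\Pi$, and the solution has no poles there.

Proposition~\ref{p3} holds in all $n$ times. It therefore also normalizes equation
\eqref{string} with nonzero lower-order terms, in the corresponding cones. We have
not computed the transition maps between adjacent sectors, and we do not claim that
the Borel transform is actually singular in each of the listed directions. The
regions where a solution is far from every power expansion are outside the scope of
the Theorem.

\section{Appendix. The computation of the Hamiltonians.}

We derive \eqref{ham} from \eqref{lax}. Fix $k$, and let a dot denote
$\partial/\partial t_k$. Write $(\mathsf a,B)$ for the first row of $U_k$ and
$\Gamma$ for its lower left entry. The first row of \eqref{lax} reads
\[
\dot\alpha=B\gamma-\Gamma\beta+\mathsf a',\qquad
\dot\beta=2(\mathsf a\beta-B\alpha)+B' .
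\]
Since $\deg\dot\beta<n$ and $\deg B'<n$, we have $\mathsf a=[B\alpha/\beta]_+$. Put
$\lambda=q_j$ and use $h'=2\alpha\alpha'+\beta'\gamma$ at this point. This gives
\begin{equation}\label{app}
\dot q_j=\frac{2p_jB}{\beta'}-\frac{B'}{\beta'},\qquad
\dot p_j=\frac{Bh'}{\beta'}-\frac{\alpha'B'}{\beta'}+\mathsf a' ,
\end{equation}
where the right-hand sides are evaluated at $\lambda=q_j$.

At fixed $t$, the function $H_k$ is linear in $E$. By \eqref{h}, its variation is
\[
\delta H_k=\res\frac{B\,\delta E}{\beta}
=\sum_j\frac{B(q_j)}{\beta'(q_j)}\,\delta E(q_j).
\]
From $h(q_j)=p_j^2$ we get $\delta E(q_j)=2p_j\,\delta p_j-h'(q_j)\,\delta q_j$. So
$H_k$ accounts for the first term in each formula of \eqref{app}.

Clearly $\partial\Delta_k/\partial p_j=-B'(q_j)/\beta'(q_j)$. It remains to
differentiate $\Delta_k=-\res(\alpha B'/\beta)$ with respect to $q_j$. We have
\[
\frac{\partial\beta}{\partial q_j}=-\frac{\beta}{\lambda-q_j},\qquad
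\frac{\partial\alpha}{\partial q_j}
=-\frac{\alpha'(q_j)\,\beta}{\beta'(q_j)(\lambda-q_j)},\qquad
\frac{\partial B}{\partial q_j}=-\frac{B-B(q_j)}{\lambda-q_j}.
\]
The last formula follows from \eqref{h}. Therefore
\[
\frac{\partial}{\partial q_j}\,\frac{\alpha B'}{\beta}
=-\frac{\alpha'(q_j)\,B'}{\beta'(q_j)(\lambda-q_j)}
+\frac{\alpha\,(B-B(q_j))}{\beta\,(\lambda-q_j)^2}.
\]
The coefficient of $\lambda^{-1}$ here is the value of
$-\alpha'B'/\beta'+\mathsf a'$ at $q_j$. This is the remaining part of $\dot p_j$ in
\eqref{app}, and \eqref{ham} follows.

\begin{thebibliography}{99}

\bibitem{Ku} \textit{Kudryashov N.A.} The first and second Painlev\'e equations of
higher order and some relations between them. Phys. Lett. A 224 (1997), 353--360.

\bibitem{BK} \textit{Bruno A.D., Kudryashov N.A.} Power solution expansions of the
analogue to the first Painlev\'e equation. arXiv:nlin/0511008.

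\bibitem{DZ} \textit{Dai D., Zhang L.} On tronqu\'ee solutions of the first
Painlev\'e hierarchy. J. Math. Anal. Appl. 368 (2010), 393--399.

\bibitem{GKK} \textit{Grava T., Kapaev A., Klein C.} On the tritronqu\'ee solutions
of P$_{\rm I}^2$. Constr. Approx. 41 (2015), 425--466.

\bibitem{Sh} \textit{Shimomura S.} Asymptotic solutions of a degenerate Garnier
system of the first Painlev\'e type. RIMS K\^oky\^uroku Bessatsu B2 (2007).

\bibitem{Co} \textit{Costin O.} On Borel summation and Stokes phenomena for rank-1
nonlinear systems of ordinary differential equations. Duke Math. J. 93 (1998),
289--344.

\bibitem{Ta1} \textit{Takei Y.} Singular-perturbative reduction to Birkhoff normal
form and instanton-type formal solutions of Hamiltonian systems. Publ. RIMS 34
(1998), 601--627.

\bibitem{Ta2} \textit{Takei Y.} Toward the exact WKB analysis for instanton-type
solutions of Painlev\'e hierarchies. RIMS K\^oky\^uroku Bessatsu B2 (2007).

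\bibitem{AHU} \textit{Aoki T., Honda N., Umeta Y.} On a construction of general
formal solutions for equations of the first Painlev\'e hierarchy I. Adv. Math. 235
(2013), 496--524.

\bibitem{GS} \textit{Gregori P., Schiappa R.} From minimal strings towards
Jackiw--Teitelboim gravity: on their resurgence, resonance, and black holes.
arXiv:2108.11409.

\bibitem{KRS} \textit{Kager J., Rodrigues J., Schiappa R., Schwick M., Tamarin N.}
Exact solutions to matrix models and string theories: the local construction; the
global construction. arXiv:2602.15101; arXiv:2611.23366.

\bibitem{Yo} \textit{Yoshida S.} 2-parameter family of solutions for Painlev\'e
equations (I)--(V) at an irregular singular point. Funkcial. Ekvac. 28 (1985),
233--248.

\bibitem{Bi} \textit{Bittmann A.} Doubly-resonant saddle-nodes in $(\C^3,0)$ and the
fixed singularity at infinity in Painlev\'e equations: analytic classification. Ann.
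Inst. Fourier 68 (2018); arXiv:1709.10333.

\bibitem{BS} \textit{Braaksma B., Stolovitch L.} Small divisors and large
multipliers. Ann. Inst. Fourier 57 (2007), 603--628.

\bibitem{Ve} \textit{Vey J.} Sur certains syst\`emes dynamiques s\'eparables. Amer.
J. Math. 100 (1978), 591--614.

\bibitem{St} \textit{Stolovitch L.} Singular complete integrability. Publ. Math.
IH\'ES 91 (2000), 133--210.

\bibitem{KMT} \textit{Kimura H., Matumiya A., Takano K.} A normal form of Hamiltonian
systems of several time variables with a regular singularity. J. Differential
Equations 127 (1996), 337--364.

\bibitem{Tk} \textit{Takasaki K.} Hamiltonian structure of PI hierarchy. SIGMA 3
(2007), 042; arXiv:nlin/0610073.

\bibitem{Lo} \textit{Looijenga E.} The complement of the bifurcation variety of a
simple singularity. Invent. Math. 23 (1974), 105--116.

\bibitem{Ol} \textit{Olver F.W.J.} Second-order linear differential equations with
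two turning points. Philos. Trans. Roy. Soc. London A 278 (1975), 137--174.

\bibitem{Ba} \textit{Balser W.} Formal Power Series and Linear Systems of Meromorphic
Ordinary Differential Equations. Springer, New York, 2000.

\end{thebibliography}
\end{document}
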